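# Cubulating mixed 3-manifolds by extending hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tidmore's theorem that a mixed 3-manifold group is virtually compact special if and only if the manifold is chargeless. The main step shows that arbitrary cocompact cubulations of the graph manifold parts virtually extend to the whole manifold. This step uses no Seifert geometry.

## 1. Introduction

A *mixed manifold* $M$ is a compact, connected, orientable, irreducible 3-manifold with empty or toroidal boundary that has at least one JSJ torus and at least one hyperbolic block. Shrink the hyperbolic blocks slightly, so that they are disjoint from each other and from $\partial M$. The closures of the complementary components are the *clusters*. Each cluster is $T^2\times I$ or a union of Seifert blocks.

A Seifert block is *interior* if it misses the boundary of its cluster. Its *charge* is its Euler number relative to the fibres of the adjacent blocks. The manifold $M$ is *chargeless* if every interior block has charge zero. As usual, a twisted $I$-bundle block is replaced by a cut along its Klein bottle, so that the decomposition lifts to finite covers.

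**Theorem 1** (Tidmore [T]). *For a mixed manifold $M$, the following are equivalent.*

1. *$M$ is chargeless.*
2. *$\pi_1M$ is virtually the fundamental group of a compact nonpositively curved cube complex.*
3. *$\pi_1M$ is virtually compact special.*

### Previous work

Przytycki and Wise [PW] proved that $\pi_1M$ is always virtually special, without compactness. Hagen and Przytycki [HP] proved the analogue of Theorem 1 for graph manifolds.

Tidmore modifies Wise's hierarchy argument to cubulate the hyperbolic blocks with prescribed slopes. He joins the resulting surfaces to the explicit surfaces of [HP], obtaining a collection that satisfies eight conditions. He then proves cocompactness using the relative cocompactness theorem of Hruska and Wise [HrW], a surgery on accidental parabolics, and a case analysis of horizontal and vertical pieces.

Cooper and Futer [CF, Corollary 1.3] reproved the first of these steps and observed that their proof can be inserted into Tidmore's. This combination is the simplest earlier proof that I know.

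### What is new

A *cubulation* will mean a free cocompact action on a CAT(0) cube complex. It is *virtually special* if the quotient has a finite special cover.

**Theorem 2.** *Let $M$ be a mixed manifold, and suppose we are given a cubulation of the fundamental group of each cluster. Then a finite-index subgroup of $\pi_1M$ has a cubulation. It is virtually special if the given ones are.*

We extend the hyperplanes of the given complexes into the hyperbolic blocks. Each surface used for this has boundary on just one torus, with just one slope. The matching equations are therefore independent, and a common subdivision solves them all. Cocompactness follows from two elementary lemmas.

Most of the earlier proof then disappears. We need no prior cubulation of the hyperbolic blocks, no surfaces in Seifert blocks, no strong separation property, no relative cocompactness theorem, and no surgery on accidental parabolics. We also prove (2)⇒(1) directly, instead of quoting the obstruction theorem of [HP].

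Like the earlier proof, ours rests on deep general theorems, which are stated in §2. For specialness, a theorem of Reyes takes the place of the specialization theorem of [PW] that Tidmore quotes. We use no result proved in [T], and we do not use [CF, Corollary 1.3].

Several ideas are borrowed. Capping off comes from [PW], and matching walls across edge spaces appears in [HsW]. The use of Helly's property in the tree comes from [HP, T]. The compactness argument in Step 1 is that of [BeW]. The proof of (2)⇒(1) follows the strategy of [HP], shortened using [WW].

## 2. Quoted results

### Standard facts about 3-manifolds

Let $M$ be mixed.

- Being chargeless is invariant under passing to and from finite covers [LW; HP, §1].
- Some finite cover of $M$ has all its Seifert blocks of the form $\Sigma\times S^1$, with $\Sigma$ orientable and $\chi(\Sigma)<0$ [AFW]. This persists in further finite covers.
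- The group $\pi_1M$ is torsion-free and contains no $\mathbb Z^3$. Its abelian subgroups are separable [Ham], and it is hyperbolic relative to the cluster groups [BiW].

### Standard facts about cube complexes

In a CAT(0) cube complex, finitely many pairwise intersecting convex subcomplexes have a common point. In finite dimension, each bounded neighbourhood of a convex subcomplex $Y$ lies in a convex subcomplex at bounded Hausdorff distance from $Y$ [HaW, Lemma 13.15].

In a cubulation, a subgroup is *convex-cocompact* if it acts cocompactly on a convex subcomplex. Hyperplane stabilisers are convex-cocompact, and so is the intersection of two convex-cocompact subgroups [R, §2.3].

A *wall* in a connected space $Z$ is a closed connected set $W$, together with a partition of $Z\setminus W$ into two nonempty open *sides*. A locally finite family of walls has a dual CAT(0) cube complex, whose hyperplanes correspond to the walls [S, HrW]. Two hyperplanes cross only if their walls intersect. A point off the walls determines a vertex, and a hyperplane separates two such vertices exactly when its wall separates the points.

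An action on a CAT(0) cube complex is cocompact if there are finitely many orbits of finite sets of pairwise crossing hyperplanes.

### Theorems

**(A) Flats** [WW, Theorem 3.6 and Lemma 4.2; Hag]. Let $X$ be a cubulation of a group containing no $\mathbb Z^3$, and subdivide $X$ once. Every subgroup $T\cong\mathbb Z^2$ is convex-cocompact. Moreover, there are $a,b\in T$ and a combinatorially isometrically embedded square-tiled plane $F\subset X$ on which $a$ acts by a nonzero horizontal translation and $b$ by a nonzero vertical translation.

Indeed, [WW] gives a convex product of two quasilines, with $a$ acting only on the first and $b$ only on the second. Take $F$ to be the product of their combinatorial axes, which exist by [Hag]. A hyperplane that meets $F$ does so in a single horizontal or vertical line.

**(B) Closed surfaces** [CF, Theorem 1.1]. Let $N$ be a finite-volume hyperbolic 3-manifold. Any two geodesic planes at positive distance in $\mathbb H^3$ are separated by an embedded elevation of a closed quasi-Fuchsian surface immersed in $N$.

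**(C) Caps** [PW, Proposition 4.6; also a consequence of CF, Theorem 1.2]. Let $N$ be a hyperbolic block, with a slope $s_i$ chosen on each boundary torus $T_i$. For each $j$ there is a compact connected surface $S$ with $\chi(S)<0$, properly and $\pi_1$-injectively immersed in $N$, such that:

- its elevations to the universal cover are embedded;
- $\partial S$ is nonempty, lies in $T_j$, and has slope $s_j$;
- $\pi_1S$ is geometrically finite, and each of its parabolic elements is conjugate to a power of some $s_i$.

We call $S$ a *cap* for $(T_j,s_j)$.

**(D) Graph manifolds** [HP, Theorem A and Proposition 2.5]. Let $Q$ be a nongeometric graph manifold without $\pi_1$-injective Klein bottles, whose blocks disjoint from $\partial Q$ have charge zero. Then $\pi_1Q$ has a virtually special cubulation.

The construction in [HP] needs, in each block, a horizontal surface whose boundary curves on JSJ tori are fibres of the adjacent blocks. In a block meeting $\partial Q$, such a surface always exists.

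**(E) Specialness.**

1. Let $X$ and $X'$ be cubulations of one group. If $X$ is virtually special and the hyperplane stabilisers of $X'$ are convex-cocompact in $X$, then $X'$ is virtually special. This combines the separability of products of two convex-cocompact subgroups [R, Theorem A.1] with the criterion [HaW, Theorem 9.19].
2. A cubulation of a relatively hyperbolic group is virtually special if each peripheral subgroup acts cocompactly and virtually specially on some convex subcomplex [R, Theorem 1.2; see also GM].

## 3. Proof of Theorem 2

The decomposition into hyperbolic blocks and clusters gives an action of $G=\pi_1M$ on a tree $\mathcal T$. Every edge joins a hyperbolic vertex to a cluster vertex. We assign *vertex spaces* equivariantly.

- For a cluster vertex $v$, let $Z_v$ be the given CAT(0) cube complex, subdivided once.
- For a hyperbolic vertex $u$, let $Z_u$ be the universal cover of the block. This is $\mathbb H^3$ minus a family of open horoballs with disjoint closures. Each edge $e$ at $u$ corresponds to a boundary horosphere $E_e$.

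### 3.1. The walls

**Step 1: closed surfaces.** In each hyperbolic block, we choose finitely many closed quasi-Fuchsian surfaces such that the two fixed points of every loxodromic element have neighbourhoods separated by an elevation of one of them.

To do so, note that every loxodromic has a conjugate whose axis meets a fixed closed ball. The geodesics meeting this ball form a compact set. For each of them, apply (B) to two planes orthogonal to it. The resulting elevation also works for all nearby geodesics, so finitely many surfaces suffice. Shrink the horoballs so that these surfaces lie in the interior of the block.

**Step 2: caps.** Choose one edge $e=uv$ in each $G$-orbit, with $v$ the cluster vertex. By (A), we obtain $a,b\in G_e$ and a flat $F_e\subset Z_v$. Call the slopes of $a$ and $b$ the *preferred slopes* of the corresponding torus. By (C), choose a cap for each torus and each of its two preferred slopes, so that all parabolic elements of all caps have preferred slopes.

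The *pieces* of $Z_u$ are the elevations of the closed surfaces and the caps. The *pieces* of $Z_v$ are its hyperplanes. In either case the pieces form a locally finite family, and each piece cuts its vertex space in two.

An elevation of a cap $S$ meets $E_e$ in at most one line. Otherwise, two boundary lines of $\widetilde S$ would have commensurable stabilisers in $\pi_1S$, which is impossible when $\chi(S)<0$.

**Step 3: counting.** Fix one of the chosen edges $e=uv$. An *$a$-piece* is a piece that meets $E_e$ or $F_e$ in a line with the slope of $a$. Define $b$-pieces likewise. The abelian group $\langle a,b\rangle$ has finitely many orbits of these pieces. After replacing $a$ and $b$ by powers, we may therefore assume that $a$ preserves every $a$-piece and $b$ preserves every $b$-piece. Put $A_e=\langle a,b\rangle$.

The group $\langle b\rangle$ acts freely on the $a$-pieces, with $m\geq1$ orbits in $Z_u$ and $n\geq1$ orbits in $Z_v$. There is one such pair $(m,n)$ for each torus and preferred slope, hence one for each cap.

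Let $k$ be a common multiple of all the numbers $m$. Subdivide every cluster complex by cutting each edge into $k$ parts. Replace each elevation of each cap by $kn/m$ labelled copies. A cap contributes only to its own count, so there are now $kn$ orbits on both sides.

Hence there is an $A_e$-equivariant bijection between the $a$-pieces of $Z_u$ and those of $Z_v$. The same holds for $b$-pieces. Fix these bijections.

**Step 4: gluing.** Join $Z_u$ to $Z_v$ by a *slab* $E_e\times[0,1]$. Its ends are attached by the identity of $E_e$ and by an $A_e$-equivariant affine homeomorphism $E_e\to F_e$.

Two matched $a$-pieces determine a line at each end of the slab. These lines descend to essential simple closed curves in the cylinder $E_e/\langle a\rangle$. The trace of an isotopy between the curves lifts to an $a$-invariant embedded *strip* joining the two lines. Choose these strips $A_e$-equivariantly, and do the same for $b$-pieces. Different strips may intersect.

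By separability of abelian subgroups, there is a finite-index normal subgroup $\Gamma\lhd G$ with $\Gamma\cap G_e\le A_e$ for all the chosen edges $e$. In each $\Gamma$-orbit of edges, pick an edge $ge$ and transport the slab and strips of $e$ to it by $g$. They are invariant under $\Gamma\cap G_{ge}=g(\Gamma\cap G_e)g^{-1}$, so we can extend them $\Gamma$-equivariantly.

We obtain a tree of spaces $Z$ on which $\Gamma$ acts freely, properly and cocompactly. We call the two ends $E_e$ and $F_e$ of any slab *planes*.

Consider the graph whose vertices are the pieces and whose edges are the strips. Its map to $\mathcal T$ is locally injective, because a piece meets a plane in at most one line. Each component therefore maps isomorphically onto a subtree. Let $W$ be the union of the pieces and strips of one component, and let $\mathcal T_W$ be its subtree.

Then $W$ is a wall. Its pieces and strips cut their vertex spaces and slabs in two, compatibly along the planes, and the sides can be named consistently because $\mathcal T_W$ is a tree. Every remaining part of $Z$ is attached along a plane disjoint from $W$, and takes the side of that plane.

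Add the *midplanes* $E_e\times\{1/2\}$ as further walls. This gives a locally finite $\Gamma$-invariant family of walls. Let $X$ be its dual cube complex.

### 3.2. The action on $X$ is cocompact

Give $Z$ a proper $\Gamma$-invariant length metric, and write $N_R$ for closed $R$-neighbourhoods. Within a vertex space we may equally use the CAT(0) or hyperbolic metric: by cocompactness, a bound in one metric gives a uniform bound in the other. We need two observations.

**(†)** Let $E$ be the plane of an edge $e$ in some vertex space, and let $S$ be a piece or plane in that space. For fixed $R$, the set $N_R(S)\cap E$ is cocompact under $\operatorname{Stab}(S)\cap\Gamma_e$. It is nonempty for only finitely many $\Gamma$-orbits of pairs $(S,E)$.

This holds because $\Gamma_e$ acts cocompactly on $E$ and the pieces and planes are locally finite. In particular, if a piece $S$ meets $E$, then $N_R(S)\cap E$ lies uniformly near the line $S\cap E$.

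**(‡)** Let $S$ be a piece or plane in a hyperbolic vertex space $Z_u$. Let $C_t(S)$ be the closed $t$-neighbourhood of its convex hull in $\mathbb H^3$. For fixed $t$, the set $C_t(S)\cap Z_u$ lies uniformly near $S$.

For a plane, the hull is a horoball and this is clear. For a piece, it follows from geometric finiteness: a neighbourhood of the convex core becomes compact when its cusps are removed.

**Lemma 3.** *For every $r$ there is an $R$ with the following property. If pieces or planes $S_1,\dots,S_\ell$ of one vertex space are pairwise at distance less than $r$, then some point of that space is within $R$ of all of them.*

*Proof.* In a cluster space, each $S_i$ is at uniformly bounded Hausdorff distance from a convex subcomplex; for planes this is (A). Thicken these subcomplexes by a uniform amount so that they intersect pairwise. They then have a common point.

Now consider a hyperbolic space $Z_u$. Put $C_i=C_r(S_i)$ and choose $y_{ij}\in C_i\cap C_j\cap Z_u$.

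We first recall why some $x\in\mathbb H^3$ is within $4$ of every $C_j$. Fix a point $o$, and let $x_i$ be the point of $C_i$ nearest to $o$. Suppose that $x=x_1$ is the farthest of these from $o$. The triangle $o,x,y_{1j}$ has angle at least $\pi/2$ at $x$. So $x$ is within $1$ of $[o,y_{1j}]$, and hence within $2$ of $[o,x_j]\cup[x_j,y_{1j}]$. The second segment lies in $C_j$. If $x$ is within $2$ of the first, then $d(x,x_j)\le4$, because $d(o,x_j)\le d(o,x)$.

Thus $x$ lies in every $C_{r+4}(S_i)$. If $x\in Z_u$, we are done by (‡).

Otherwise $x$ lies in the horoball bounded by some plane $E$. The geodesic $[x,y_{ij}]$ meets $E$ and lies in $C_{r+4}(S_i)\cap C_{r+4}(S_j)$. By (‡), the sets $N_{R'}(S_i)\cap E$ intersect pairwise, for a uniform $R'$.

By (†) and the choice of surfaces, each of these sets is all of $E$, or is at uniformly bounded Hausdorff distance from a point or from a line of preferred slope. Use the two preferred slopes as coordinate axes on $E$. Up to bounded error, each set then prescribes neither, one or both coordinates. Since the sets intersect pairwise, any two prescriptions for the same coordinate agree up to bounded error. So some point of $E$ is uniformly near all the sets. ∎

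**Lemma 4.** *There is an $r$ such that, if two walls intersect and both have pieces in a vertex space $Z_v$, then those pieces are at distance less than $r$.*

*Proof.* Say that the walls are *close at* a vertex if their pieces there are at uniformly bounded distance.

(i) *If both walls cross the slab of $e$ and are close at one endpoint of $e$, then they are close at the other, with a larger constant.* By Lemma 3, some point of the plane of $e$ at the first endpoint is near both pieces. By (†), it is near the lines in which they meet that plane. Each strip is at uniformly bounded Hausdorff distance from both its boundary lines, so the claim follows.

(ii) *If both walls cross the same two distinct slabs at a hyperbolic vertex, then they are close there.* Work in the upper half-space. Normalise the two horospheres so that $E$ is at height $1$, and $E'$ is a sphere of diameter less than $1$ tangent to the boundary at the origin. Let $S$ be either piece, and take a geodesic from $S\cap E$ to $S\cap E'$. A geodesic descending from height $1$ moves horizontally by at most $1$. So its last point on $E$ is within $3/2$ of $(0,0,1)$. That point lies in $C_0(S)$, so by (‡) both pieces pass uniformly near $(0,0,1)$.

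Since the walls intersect, they are close at some vertex $w$. Both cross every slab along the segment $[v,w]$ of $\mathcal T$. If this segment has length greater than $2$, then one of the two vertices following $v$ is hyperbolic, and by (ii) we may replace $w$ with it. Now apply (i) at most twice. ∎

Let $\mathcal W$ be a finite set of pairwise intersecting walls. If it contains no midplane, then the subtrees $\mathcal T_W$ intersect pairwise, so they have a common vertex $v$. If it contains the midplane of an edge $e$, then all its other members cross the slab of $e$. In that case let $v$ be an endpoint of $e$, and represent the midplane by the plane of $e$ in $Z_v$.

In both cases, Lemmas 3 and 4 give a point of $Z_v$ uniformly near every member of $\mathcal W$. The walls are locally finite and $Z/\Gamma$ is compact, so there are finitely many $\Gamma$-orbits of such sets $\mathcal W$. Hence $\Gamma$ acts cocompactly on $X$.

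### 3.3. The action on $X$ is free

Let $1\ne g\in\Gamma$. It suffices to find a point $x$ off the walls such that the number of walls separating $x$ from $g^nx$ is unbounded.

If $g$ fixes no vertex of $\mathcal T$, the midplanes do this. If $g$ fixes a cluster vertex $v$, the walls extending the hyperplanes of $Z_v$ do.

Otherwise $g$ fixes a hyperbolic vertex $u$ and no edge, so it is loxodromic. Take $x\in Z_u$. By Step 1, there are a wall $W$ and a number $j_0$ such that $W$ separates $\{g^jx:j\ge j_0\}$ from $\{g^{-j}x:j\ge j_0\}$. In particular, no nontrivial power of $g$ preserves $W$. The distinct walls $g^iW$, for $j_0\le i\le n-j_0$, all separate $x$ from $g^nx$.

Thus $X$ is a cubulation of $\Gamma$.

### 3.4. Specialness

Suppose that the given cubulations are virtually special. The group $\Gamma$ is hyperbolic relative to its cluster vertex stabilisers $\Gamma_v$. For such a vertex $v$, let $Y_v\subset X$ be the convex hull of the vertices determined by the vertices of $Z_v$.

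The hyperplanes of $Y_v$ correspond to the walls having a piece in $Z_v$. By Lemmas 3 and 4, finitely many pairwise intersecting such walls all pass uniformly near one point of $Z_v$. Hence $\Gamma_v$ acts cocompactly on $Y_v$.

The stabiliser in $\Gamma_v$ of such a wall is the stabiliser of its unique piece in $Z_v$. This has finite index in the stabiliser of the parallel hyperplane of the original, unsubdivided complex, so it is convex-cocompact there. By (E1), the action of $\Gamma_v$ on $Y_v$ is virtually special. By (E2), so is the action of $\Gamma$ on $X$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

All three conditions are invariant under finite covers. We may therefore assume that every Seifert block is a product $\Sigma\times S^1$, as in §2. The implication (3)⇒(2) is immediate.

**(1)⇒(3).** Each cluster is either a product of a surface with boundary and a circle, or a graph manifold satisfying (D). In the first case, its group is that of a product of a finite graph and a circle. So every cluster group has a virtually special cubulation, and Theorem 2 applies.

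**(2)⇒(1).** Passing to a further cover, let $X$ be a cubulation of $\pi_1M$, subdivided once. Let $B=\Sigma\times S^1$ be an interior block with fibre $z$. Let $c_i$ be the oriented boundary curves of $\Sigma$, so that $\sum c_i=0$ in $H_1(B)$. On the $i$th boundary torus, the fibre of the adjacent block is

$$z_i=p_ic_i+q_iz,\qquad p_i\ne0.$$

Up to sign, the charge of $B$ is $\sum q_i/p_i$. It vanishes exactly when $\sum n_iz_i=0$ in $H_1(B)$ for some nonzero integers $n_i$, which is the formulation in [T].

It suffices to find a homomorphism $\varphi\colon\pi_1B\to\mathbb Z$ with $\varphi(z)\ne0$ and $\varphi(z_i)=0$ for all $i$, since then

$$0=\sum_i\frac{\varphi(z_i)}{p_i}=\varphi(z)\sum_i\frac{q_i}{p_i}.$$

Let $\mathcal H$ be the set of halfspaces $U$ of $X$ such that $z^mU\subsetneq U$ for some $m>0$. It is $\pi_1B$-invariant because $z$ is central, and it never contains both halfspaces of a hyperplane. For a vertex $x$, put

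$$\varphi(g)=\sum_{U\in\mathcal H}\bigl(\mathbf 1_U(gx)-\mathbf 1_U(x)\bigr).$$

Only finitely many terms are nonzero. By invariance of $\mathcal H$, the map $\varphi$ is a homomorphism and does not depend on $x$.

Fix $i$, and let $T$ be the group of the $i$th boundary torus. Take $a,b,F$ from (A), and choose $x\in F$. For $g\in\pi_1B\setminus T$ we have $\langle z\rangle=T\cap gTg^{-1}$. So $\langle z\rangle$ acts cocompactly on a convex subcomplex, which we may thicken to contain $x$.

If a power of $z$ were $a^pb^q$ with $pq\ne0$, this subcomplex would contain the rectangles of $F$ spanned by the points $a^{jp}b^{jq}x$. It would then contain all of $F$, which is impossible for a complex on which a cyclic group acts cocompactly. So $z$ has the slope of $a$ or of $b$. The same holds for $z_i$, using the adjacent block. Their slopes differ, so we may assume that $z$ and $a$ have a common positive power, and that $z_i$ has the slope of $b$.

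A hyperplane separating $x$ from $bx$ meets $F$ in a horizontal line. Its halfspaces are $a$-invariant, so neither lies in $\mathcal H$. Thus $\varphi(b)=0$, and hence $\varphi(z_i)=0$.

A hyperplane separating $x$ from $ax$ meets $F$ in a vertical line. Its translates under $\langle a\rangle\cap\langle z\rangle$ are distinct. They cannot cross pairwise, since $X$ is finite-dimensional. So it is disjoint from one of them, and its halfspace containing $ax$ lies in $\mathcal H$. Thus $\varphi(a)>0$, and hence $\varphi(z)\ne0$.

Therefore $B$ has charge zero, and $M$ is chargeless. ∎
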